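\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fas}{\operatorname{fas}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\maxtt}{\textsc{MaxTT}}
\newcommand{\maxct}{\textsc{MaxCT}}
\newcommand{\kmaxtt}{$k$-\maxtt}
\newcommand{\kmaxct}{$k$-\maxct}

\title{(Arc-disjoint) cycle packing in tournaments: tight exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a tournament on $n$ vertices, the problems \kmaxct{} and \kmaxtt{} ask for $k$ arc-disjoint cycles and $k$ arc-disjoint triangles, respectively. Bessy, Bougeret and Thiebaut proved them NP-hard by turning a 3-SAT formula with $m$ clauses into an instance with $n=O(m)$ and $k=O(m^2)$. This leaves room for an $O^*(2^{\sqrt k})$ algorithm.

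We give a reduction with $n=O(\sqrt{m\log m})$ and $k=O(m\log m)$, and a reduction back to 3-SAT with $O(k\log^2k)$ clauses. Hence each problem can be solved in time $O^*(2^{k^{1-\eps}})$, or in time $O^*(2^{n^{2-\eps}})$, for some $\eps>0$ if and only if the Satisfiability Hypothesis fails. The backward reduction rests on a structural result: a tournament with $k$ arc-disjoint cycles has $k$ such cycles of total length $O(k)$. This also improves the running time for \kmaxct{} from $O^*(2^{O(k\log k)})$ to $O^*(2^{O(k)})$, and to $O^*(2^{\eps k})$ for every $\eps>0$ if 3-SAT has a subexponential algorithm, as recently reported. Finally, both problems admit kernels with $O(\sqrt k\log^{3/2}k)$ vertices, and the exponent $1/2$ is optimal unless $\mathsf{P}=\mathsf{NP}$.
\end{abstract}

\section{Introduction and related work}

\subsection*{Tournament}
A \emph{tournament} $\T$ is a digraph with exactly one arc between any two vertices. Once the vertices are ordered, an arc is \emph{forward} if its tail comes before its head, and \emph{backward} otherwise. The ordering and the list of backward arcs describe $\T$ completely. The least number of backward arcs over all orderings is the size $\fas(\T)$ of a minimum feedback arc set. Every directed cycle uses a backward arc, so $\T$ has at most $\fas(\T)$ arc-disjoint cycles.

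\subsection*{Considered problems}
We keep the terminology of~\cite{BBT}. A \emph{cycle packing} is a family of pairwise arc-disjoint directed cycles. It is a \emph{triangle packing} if all its cycles have length three. The problems \maxct{} and \maxtt{} ask for a largest packing of the corresponding kind in a tournament. Their parameterized versions \kmaxct{} and \kmaxtt{} ask whether there is one of size $k$. In the \emph{tight} versions, the input comes with an ordering that has exactly $k=\fas(\T)$ backward arcs.

\subsection*{Related work}
Bessy, Bougeret and Thiebaut~\cite{BBT} proved that all these problems are NP-hard. From a formula with $m$ clauses, their reduction builds a tournament with $O(m)$ vertices and a target $k=O(m^2)$. They deduced that the Exponential Time Hypothesis (ETH) excludes running time $O^*(2^{o(\sqrt k)})$. They also raised the possibility of a matching algorithm, since the dual problem of computing $\fas(\T)$ is solvable in time $O^*(2^{O(\sqrt k)})$~\cite{Feige}.

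On the algorithmic side, \kmaxtt{} is solvable in time $O^*(2^{O(k)})$~\cite{BBT}, and Krithika, Sahu, Saurabh and Zehavi~\cite{KSSZ} solved \kmaxct{} in time $O^*(2^{O(k\log k)})$. Both problems have kernels with $O(k)$ vertices. These results are gathered in~\cite{journal}. We are not aware of a later improvement to the lower bound, to the running time for cycles, or to the order of magnitude of the kernels.

Recent preprints~\cite{OpenAI,Claude} report $2^{o(N)}$-time algorithms for 3-SAT on $N$ variables, which refute ETH. Kundu, Panolan, Saurabh and Zehavi~\cite{KPSZ} showed that such an algorithm makes $d$-\textsc{Set Packing} subexponential in $k$ for each fixed $d$. This covers \kmaxtt{}, but not \kmaxct{}, where the lengths of the cycles are unbounded. For lower bounds, the MIT Hardness Group~\cite{MIT} proposes a return to the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}, which the new algorithms do not contradict. In one of its equivalent forms, SH says that for no $\eps>0$ can 3-SAT with $m$ clauses be solved in time $2^{O(m^{1-\eps})}$. Under SH, the reduction of~\cite{BBT} excludes the running times $O^*(2^{k^{1/2-\eps}})$ and $O^*(2^{n^{1-\eps}})$.

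\subsection*{Our contributions}
In Section~\ref{sec:hard} we reduce 3-SAT to the tight versions of both problems using only $O(\sqrt{m\log m})$ vertices (Theorem~\ref{thm:hard}). This doubles both exponents above: SH excludes $O^*(2^{k^{1-\eps}})$ and $O^*(2^{n^{2-\eps}})$. In particular, it rules out the algorithm envisaged in~\cite{BBT}.

In Section~\ref{sec:fpt} we prove that a shortest packing of $k$ cycles has total length $O(k)$, and that its long cycles carry little of this length (Theorem~\ref{thm:short}). We deduce a single-exponential algorithm for \kmaxct{}, which becomes subexponential if 3-SAT is (Theorems~\ref{thm:single} and~\ref{thm:subexp}).

In Section~\ref{sec:equiv} we reduce both problems back to 3-SAT. It follows, with no hypothesis, that their optimal exponent in $k$ equals that of 3-SAT in $m$, and that their optimal exponent in $n$ is twice as large (Theorem~\ref{thm:equiv}). We also obtain kernels with $k^{1/2+o(1)}$ vertices (Theorem~\ref{thm:kernel}).

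Our bounds are tight up to logarithmic factors only. The number of vertices in Theorem~\ref{thm:hard} is optimal up to a constant among reductions that send distinct formulas to distinct instances, because there are $2^{\Omega(m\log m)}$ formulas and $2^{O(n^2)}$ instances. We do not know whether a reduction with $k=O(m)$ exists.

Several ingredients are borrowed. Steiner triple systems are used to exhaust unwanted arcs as in~\cite{BBT}, and the torus gadget is Holyer's~\cite{Holyer}. Routing a formula through a network at a logarithmic cost is a known method~\cite{Marx,CDNW}. Our use of strict convexity to exclude unwanted triangles is in the spirit of Behrend's construction~\cite{Behrend}. The first assertion of Claim~\ref{cl:far} comes from~\cite{KSSZ}, and Lemma~\ref{lem:balanced} is a local variant of the girth bound for Eulerian digraphs of~\cite{HMSSY}.

\section{Notations}
Intervals are sets of integers, and $O^*$ hides factors polynomial in the input size. In asymptotic bounds we assume $k,m\ge2$. The \emph{length} of a packing is its total number of arcs. A digraph is \emph{balanced} if every vertex has equal in- and out-degree.

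A \emph{decomposition} of an undirected graph is a partition of its edges into triangles. A \emph{fractional decomposition} gives non-negative coefficients to the triangles so that those containing any given edge sum to $1$. A \emph{fractional triangle packing} of a tournament is defined likewise, with sums at most $1$. Its \emph{value}, the sum of all coefficients, is at most $\fas(\T)$.

We use K\H{o}nig's theorem: the edges of a bipartite graph of maximum degree $\Delta$ can be split into $\Delta$ matchings in polynomial time. We also use the following two results.

\begin{theorem}[\cite{KSSZ,journal}]\label{thm:known}
(i) Given a tournament and an integer $k$, one can find in polynomial time either $k$ arc-disjoint triangles or an ordering with at most $6k$ backward arcs. (ii) \kmaxtt{} and \kmaxct{} have kernels with $O(k)$ vertices that do not increase $k$.
\end{theorem}

\begin{theorem}[\cite{Benes,Waksman}]\label{thm:benes}
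Fix any numbering of the coordinates of $\{0,1\}^r$. Every permutation of $\{0,1\}^r$ is a composition of $2r-1$ permutations that change only the coordinate $1,2,\dots,r,\dots,2,1$, respectively. They can be computed in time polynomial in $2^r$.
\end{theorem}

\section{NP-hardness with few vertices}\label{sec:hard}

\subsection{Reduction}
Let $F$ be a 3-SAT formula with $m$ clauses. We first encode $F$ as a decomposition problem in a graph $G_0$ of bounded degree. We then fold $G_0$ onto a dense graph $G$ with $O(\sqrt{m\log m})$ vertices. Folding creates many new triangles, but a weight function will show that no decomposition can use them. Finally we turn $G$ into a tournament.

\paragraph{The exact cover graph $J$.}
Repeat the literal of each unit clause, and then split each variable into copies linked by a cycle of implications~\cite{Tovey}. Now $F$ has $O(m)$ clauses, each with two or three literals, and no literal occurs more than twice.

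Create an \emph{element} for every variable, every clause and every occurrence of a literal. For each literal $\ell$, create a \emph{set} made of the variable of $\ell$ and the occurrences of $\ell$. For each occurrence $o$ in a clause $c$, create the sets $\{o\}$ and $\{o,c\}$. Let $J$ be the bipartite incidence graph of this family. Its vertices are called \emph{nodes}. There are $O(m)$ of them, with degrees between $1$ and $3$. A \emph{fractional solution} gives each set a non-negative value so that the values around each element sum to $1$. It is a \emph{solution} if all values are $0$ or $1$.

\paragraph{The host graph $B$.}
Let $N=2^\nu$, where $\nu\ge1$ is the least integer with $N^2\ge2\nu|V(J)|$. Thus $N=O(\sqrt{m\log m})$. Let $L$ be the power of two with $\nu\le L<2\nu$, and let $s=N/L$. For $t\in[0,N)$ put
\[
\psi_1(t)=\min\bigl(2^{\lfloor t/s\rfloor},N\bigr),\qquad
\psi_2(t)=s,\qquad
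\psi_3(t)=s\lfloor t/s\rfloor ,
\]
and extend these to non-decreasing functions on $\Z$ that are constant on each side of $[0,N)$. A \emph{type} is a function $\psi\in\{\psi_1,\psi_2,\psi_3\}$ together with a direction, horizontal or vertical.

For each of the six types we take nine \emph{classes} $V_0,\dots,V_8$, indexed modulo $9$, each a copy of $[-2N,2N]$. The classes $V_0,V_1,V_2$ are common to all types, and the others are private to their type. The vertices of $V_i$ have \emph{colour} $i\bmod3$. We set $g_i(t)=t$ for all $i$, with one exception for each type:
\[
g_4(t)=t+\psi(t)\ \text{ for a horizontal type},\qquad
g_3(t)=t+\psi(t)\ \text{ for a vertical type}.
\]
Every $g_i$ is strictly increasing. A triple $(a,b,c)\in V_{i-1}\times V_i\times V_{i+1}$ is \emph{flat} if
\[
a+g_i(b)+c=0 .
\]
The vertices of $B$ are those of the $39$ classes, and its edges are the pairs contained in a flat triple. So $B$ is a properly $3$-coloured graph with $O(N)$ vertices. Once the three classes are fixed, two entries of a flat triple determine the third. Hence each edge lies in at most seven flat triangles.

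Lemma~\ref{lem:place} below computes a graph $J'$, obtained by subdividing each edge of $J$ a multiple of four times, and a map $\lambda$ from the nodes of $J'$ to flat triangles, such that:
\begin{itemize}
\item[(P1)] the images of two adjacent nodes are equal or share an edge;
\item[(P2)] each flat triangle is the image of $O(1)$ nodes.
\end{itemize}
The new nodes are alternately elements and sets, so solutions of $J'$ are defined as for $J$.

\paragraph{The gadget graph $G_0$.}
Consider the triangulated torus with vertex set $\Z_{18}^2$, in which $v$ is adjacent to $v\pm(1,0)$, $v\pm(0,1)$ and $v\pm(1,1)$. The vertex $(a,b)$ has colour $a+b\bmod3$. The only triangles are the \emph{black} faces $\{v,v+(1,0),v+(1,1)\}$ and the \emph{white} faces $\{v,v+(0,1),v+(1,1)\}$. Deleting the three edges of a black face also destroys three white faces, and leaves a \emph{hole}. The boundary of the hole is an induced $6$-cycle coloured $0,1,2,0,1,2$, and each of its edges lies in exactly one remaining face, which is black.

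For each element of $J'$, take a $6$-cycle coloured $0,1,2,0,1,2$, called its \emph{hexagon}. For each set of $J'$ of degree $r\le3$, take a torus with holes at the first $r$ of the positions $v=(0,0),(6,0),(12,0)$. Identify the boundaries of these holes with the hexagons of the $r$ adjacent elements, respecting the colours. The resulting graph $G_0$ has bounded degree. An element \emph{owns} the vertices of its hexagon, and a set owns the vertices of its torus that are on no hexagon.

\paragraph{The folded graph $G$.}
For a vertex $v$ of $G_0$ with owner $a$, let $\pi(v)$ be the vertex of $\lambda(a)$ that has the colour of $v$. For a flat triangle $\tau$, let $U_\tau$ be the set of ends of the edges of $G_0$ that $\pi$ sends to an edge of $\tau$. Greedily give each vertex $v$ of $G_0$ a positive integer $\kappa(v)$, so that $\kappa$ is injective on every $U_\tau$. The graph $G$ is the image of $G_0$ under the map $v\mapsto(\pi(v),\kappa(v))$. It inherits a proper $3$-colouring.

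\paragraph{The tournament $\T$.}
Let $X,Y_0,Z$ be the colour classes of $G$. Add isolated vertices so that they have the same size $p=O(|V(G)|)$, where $p$ is a power of $3$. Take two new sets $Y_1,Y_2$ of size $p$, and put $Y=Y_0\cup Y_1\cup Y_2$. Add edges between $X$ and $Y_1$, and between $Z$ and $Y_2$, so that every vertex of $X\cup Z$ has exactly $p$ neighbours in $Y$. The resulting graph $G^+$ has the same triangles as $G$.

Take two further sets $P,Q$ of size $2p$, and order all $9p$ vertices so that
\[
X<P<Y<Q<Z .
\]
The sizes of $X$, $Y$ and $Z$ are powers of $3$. So each of these sets carries a Steiner triple system, namely the lines of an affine space over $\mathbb F_3$. The backward arcs of $\T$ are:
\begin{itemize}
\item[(a)] the arc $ca$, for each triple $a<b<c$ of these three systems;
\item[(b)] the arcs $yx$ and $zy$ (with $x\in X$, $y\in Y$, $z\in Z$) whose ends are \emph{not} adjacent in $G^+$;
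\item[(c)] the arcs $zx$ (with $x\in X$, $z\in Z$) whose ends are adjacent in $G$.
\end{itemize}
We let $k$ be the number of backward arcs.

\subsection{Proof of the reduction}

\begin{observation}\label{obs:cover}
The graph $J'$ has a fractional solution. It has a solution if and only if $F$ is satisfiable.
\end{observation}
\begin{proof}
In $J$, read the choice of the set of a literal $\ell$ as ``$\ell$ is false''. Covering each variable once amounts to choosing an assignment. The cover can be completed exactly when every clause $c$ has a true occurrence $o$: we take $\{o,c\}$ for one of them, and singletons for the other true occurrences. For a fractional solution, give the value $1/2$ to the sets of all literals, to the sets $\{o,c\}$ for two occurrences $o$ of each clause $c$, and to the singletons of the remaining occurrences.

Now replace an edge $Se$ by a path $S,e_1,S_1,e_2,S_2,e$. If $S$ has value $\xi$, then $S_1$ and $S_2$ must have values $1-\xi$ and $\xi$. So solutions and fractional solutions are preserved.
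\end{proof}

The next lemma is what makes the folding harmless.

\begin{lemma}\label{lem:weight}
There are integer weights $w$ on the edges of $B$ such that flat triangles have total weight $0$ and all other triangles have positive total weight.
\end{lemma}
\begin{proof}
Define $\Phi_i:\Z\to\Z$ by $\Phi_i(0)=0$ and $\Phi_i(t+1)-\Phi_i(t)=g_i(t)+g_i(t+1)$. For an edge with $a\in V_i$ and $b\in V_{i+1}$, put
\[
w(ab)=2ab+\Phi_i(a).
\]
An edge $ac$ with $a\in V_{i-1}$ and $c\in V_{i+1}$ lies in a unique flat triangle $(a,b^*,c)$, and we put $w(ac)=-w(ab^*)-w(b^*c)$. On the edges between common classes these definitions involve only $g_0$ and $g_1$, so they do not depend on the type.

Private classes of different types are non-adjacent, so any triangle lies in the nine classes of one type. Its edges join classes whose indices differ by $1$ or $2$ modulo $9$. Hence it has the form $(a,b,c)\in V_{i-1}\times V_i\times V_{i+1}$. With $b^*$ as above, its weight is $f(b)-f(b^*)$, where
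\[
f(t)=\Phi_i(t)+2t(a+c)=\Phi_i(t)-2t\,g_i(b^*).
\]
The difference $f(t+1)-f(t)=g_i(t)+g_i(t+1)-2g_i(b^*)$ is negative for $t<b^*$ and positive for $t\ge b^*$. So $b^*$ is the unique minimizer of $f$.
\end{proof}

\begin{lemma}\label{lem:place}
A subdivision $J'$ and a map $\lambda$ satisfying (P1) and (P2) can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph on $[0,N)^2$ whose edges are the \emph{moves}
\[
(x,y)\mapsto(x+\psi(y),y)\ \text{ (horizontal)},\qquad
(x,y)\mapsto(x,y-\psi(x))\ \text{ (vertical)},
\]
for $\psi\in\{\psi_1,\psi_2,\psi_3\}$, whenever both points are in the square. Walks may use a move in either direction and may pause. We first route $J$ in $\Gamma$, and then route $\Gamma$ through the flat triangles.

\emph{Routing $J$ in $\Gamma$.}
An \emph{address} is a triple $(j,a,b)\in[0,L)\times[0,s)\times[0,s)$, seen as a bit string. There are $N^2/L\ge|V(J)|$ addresses, so we can give distinct addresses to the nodes of $J$. Consider the injective maps from addresses to points
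\[
R_i(j,a,b)=(js+a,\,is+b),\quad D(j,a,b)=(js+a,\,js+b),\quad C_i(j,a,b)=(is+a,\,js+b),
\]
where $i\in[0,L)$. We call them \emph{layers} and list them as $R_{L-1},\dots,R_0,D,C_0,\dots,C_{L-1}$. They have three properties.
\begin{itemize}
\item Two consecutive layers send any address to equal or adjacent points. The move uses $\psi_3$ if one of the layers is $D$, and $\psi_2$ otherwise.
\item Each point is in the image of at most three layers.
\item Each bit of the address can be flipped by one move inside some layer. Indeed, bit $i$ of $js+a$ is flipped in $R_i$ by a horizontal $\psi_1$-move, and bit $i$ of $b$ is flipped in $C_i$ by a vertical $\psi_1$-move. These layers exist because $L\ge\nu$.
\end{itemize}
Split the edges of $J$ into three matchings. View each matching as a permutation of the addresses that swaps the ends of its edges. Apply Theorem~\ref{thm:benes} to it, with the bits numbered in the order of their layers. Put a token on each address in $R_{L-1}$, move all tokens through the list of layers and back, and perform each of the one-bit permutations in the layer of its bit.

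At every moment the tokens occupy distinct points. Each layer is traversed at most twice, with at most two configurations each time, so each point is visited at most $12$ times. Place each node of $J$ at the image of its address under $R_{L-1}$. The three matchings then give, for every edge of $J$, a walk in $\Gamma$ between its ends, and each point is visited at most $36$ times in total.

\emph{Routing $\Gamma$ through flat triangles.}
Represent the point $(x,y)$ by the flat triangle $\tau(x,y)=(x,y,-x-y)\in V_0\times V_1\times V_2$. For a move from $(x,y)$ to $(x',y')$, define vertices $u_0,\dots,u_{11}$, with $u_i$ in the class $V_i$ of the type of the move:
\[
\begin{array}{c|ccccc|c|c}
 & u_0&u_1&u_2&u_3&u_4&u_5&(u_6,u_7,u_8)\text{ and }(u_9,u_{10},u_{11})\\ \hline
\text{horizontal}& x&y&-x-y&x&y&-x'-y&(x',\,y,\,-x'-y)\\
\text{vertical}& x&y&-x-y&x&y'&-x-y'&(x,\,y',\,-x-y')
\end{array}
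\]
Any three consecutive terms form a flat triangle. The two cases that involve $\psi$ are
\[
x+g_4(y)+(-x'-y)=0\ \text{ (horizontal)},\qquad (-x-y)+g_3(x)+y'=0\ \text{ (vertical)}.
\]
We get a sequence of ten flat triangles from $\tau(x,y)$ to $\tau(x',y')$ in which consecutive ones share an edge. Any one of them, with its position and the type, determines the move. So each flat triangle appears $O(1)$ times in all these sequences.

Substitute these sequences into the walks found above. Repeat the last triangle of each walk at most three times, so that its number of steps is $1$ modulo $4$. Subdividing each edge of $J$ along its walk gives $J'$ and $\lambda$.
\end{proof}

\begin{lemma}\label{lem:gadget}
The graph $G_0$ has a fractional decomposition. It has a decomposition if and only if $F$ is satisfiable.
\end{lemma}
\begin{proof}
Hexagons are induced cycles, and no edge joins two different hexagons. So every triangle of $G_0$ has a vertex owned by a set. It is therefore a remaining face of the torus of that set, and it meets at most one hexagon.

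In one torus, each edge that is not on a hexagon lies in exactly one black and one white face. The remaining faces are connected through such edges, since the holes are disjoint discs. Hence a decomposition uses either all the black faces of this torus and no white one, or the opposite. In the first case the torus covers all edges of its hexagons, and in the second case it covers none. So decompositions of $G_0$ correspond to solutions of $J'$.

Given a fractional solution in which a set has value $\xi$, we give the coefficient $\xi$ to its black faces and $1-\xi$ to its white faces. This is a fractional decomposition. We conclude by Observation~\ref{obs:cover}.
\end{proof}

\begin{lemma}\label{lem:fold}
The graph $G$ has $O(N)$ vertices and a fractional decomposition. It has a decomposition if and only if $F$ is satisfiable.
\end{lemma}
\begin{proof}
The vertices of a triangle of $G_0$ are owned by one node or by two adjacent nodes. By (P1), the images of these owners under $\lambda$ differ in at most one colour. So $\pi$ sends the triangle onto one of these images, which is flat. Every edge of $G_0$ is in a triangle, hence is sent to an edge of $B$.

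An edge of $B$ lies in at most seven flat triangles. By (P2), it is thus the image of $O(1)$ edges of $G_0$, and so $|U_\tau|=O(1)$ for every flat $\tau$. Since $G_0$ has bounded degree, each of its vertices is in $O(1)$ sets $U_\tau$. Therefore $\kappa$ takes $O(1)$ values, and $|V(G)|=O(N)$.

If two edges of $G_0$ have the same image in $G$, then their ends lie in a common set $U_\tau$ and have the same values of $\kappa$, so the two edges are equal. Thus folding is a bijection on edges. It maps decompositions and fractional decompositions of $G_0$ to those of $G$.

Conversely, give each edge of $G$ the weight of its projection to $B$ from Lemma~\ref{lem:weight}. The fractional decomposition inherited from $G_0$ uses only triangles of weight $0$, so the total weight of $G$ is $0$. No triangle of $G$ has negative weight. Hence every triangle in a decomposition of $G$ has weight $0$ and projects to a flat triangle $\tau$. Its three edges come from three edges of $G_0$ with ends in $U_\tau$. As $\kappa$ is injective on $U_\tau$, these form a triangle of $G_0$. So the decomposition lifts to $G_0$, and Lemma~\ref{lem:gadget} applies.
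\end{proof}

\begin{lemma}\label{lem:tournament}
We have $\fas(\T)=k$. If $G$ has a decomposition, then $\T$ has $k$ arc-disjoint triangles. If $\T$ has $k$ arc-disjoint cycles, then $G$ has a decomposition.
\end{lemma}
\begin{proof}
The Steiner triples are arc-disjoint directed triangles that cover the arcs (a). In the bipartite graph of non-adjacent pairs between $X$ and $Y$, the degrees are $2p$ on $X$ and at most $p$ on $Y$. Colour its edges properly with the $2p$ vertices of $P$. A pair $xy$ of colour $u$ gives the directed triangle $(x,u,y)$. Doing the same with $Y$, $Z$ and $Q$, we cover all arcs (b) by arc-disjoint triangles.

Each triangle $xyz$ of $G$ is a directed triangle of $\T$ whose backward arc is of kind (c), and it uses none of the previous arcs. So a decomposition of $G$ completes a packing of $k$ triangles. In the same way, the fractional decomposition of $G$ gives a fractional packing of value $k$, whence $\fas(\T)=k$.

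Now take $k$ arc-disjoint cycles. Each contains exactly one backward arc, and every backward arc is used. So the cycle through a backward arc $vu$ consists of this arc and an increasing path from $u$ to $v$.

The $\binom p2/3$ cycles through the arcs (a) of $X$ stay inside $X$. They have at least three arcs each, so they use all arcs inside $X$. The same holds for $Y$ and $Z$. Hence no other cycle uses an arc inside $X$, $Y$ or $Z$.

Fix $x\in X$ and consider the $2p$ backward arcs $yx$ with $y\in Y$. The path from $x$ to $y$ has an inner vertex, and its first inner vertex is neither in $X$ nor in $Y$. So this vertex is in $P$. These $2p$ paths therefore use all arcs from $x$ to $P$. By symmetry, the cycles through the arcs (b) use all arcs from $Q$ to $Z$.

Finally consider an arc $zx$ of kind (c). On the path from $x$ to $z$, the first inner vertex is not in $X\cup P$, and the last one is not in $Q\cup Z$. So all inner vertices are in $Y$, and there is just one, say $y$. The arcs $xy$ and $yz$ are forward, so $xyz$ is a triangle of $G^+$, hence of $G$. We obtain edge-disjoint triangles of $G$ covering all edges between $X$ and $Z$. Since $G$ has a fractional decomposition, it has the same number of edges between any two colour classes. So these triangles form a decomposition.
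\end{proof}

All the steps take polynomial time. Lemmas~\ref{lem:fold} and~\ref{lem:tournament} thus give the following.

\begin{theorem}\label{thm:hard}
Given a 3-SAT formula $F$ with $m$ clauses, one can compute in polynomial time a tournament $\T$ with $O(\sqrt{m\log m})$ vertices and an ordering of $\T$ with $k=\fas(\T)=O(m\log m)$ backward arcs, such that the following are equivalent: $F$ is satisfiable; $\T$ has $k$ arc-disjoint triangles; $\T$ has $k$ arc-disjoint cycles.
\end{theorem}

\section{FPT-algorithms for \texorpdfstring{\kmaxct}{k-MaxCT}}\label{sec:fpt}

The cycles of an optimal packing need not be triangles. In this section we show that they can be chosen short on average. We start with a lemma on balanced digraphs.

\begin{lemma}\label{lem:balanced}
Let $g\ge1$ be an integer, and let $D$ be a balanced digraph with at most $\ell$ arcs and no cycle of length at most $2g$. For any vertex sets $Z$ and $W$, not necessarily disjoint, the number of arcs from $Z$ to $W$ is at most $|W|+\sqrt{2|Z||W|\ell/g}$.
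\end{lemma}
\begin{proof}
For $z\in Z$ let $f_z(v)=\min(g+1,\dist(z,v))$. Along any arc, $f_z$ increases by at most $1$. As $D$ is balanced, the changes of $f_z$ over all arcs sum to $0$. So $f_z$ drops by at least $g$ along at most $\ell/g$ arcs.

Let $z,z'\in Z$ be distinct in-neighbours of a vertex $w\in W$. One of the two distances between $z$ and $z'$ exceeds $g$, say $\dist(z,z')$. Then $f_z(z')=g+1$ and $f_z(w)=1$, so $f_z$ drops by $g$ along the arc $z'w$. The pair $(z,z'w)$ determines $w$ and $\{z,z'\}$. Writing $a_w$ for the number of in-neighbours of $w$ in $Z$, we get
\[
\sum_{w\in W}\max(a_w-1,0)^2\le2\sum_{w\in W}\binom{a_w}2\le\frac{2|Z|\ell}{g}.
\]
The result follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:short}
There is an integer constant $c$ with the following property. Let $\mathcal C$ have minimum length among the packings of $k$ cycles in a tournament. Then $\mathcal C$ has length at most $ck$. Moreover, for every integer $q\ge2$, the cycles of $\mathcal C$ with more than $q^4$ arcs have total length at most $ck/q$.
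\end{theorem}
\begin{proof}
If the tournament has $k$ arc-disjoint triangles, then $\mathcal C$ consists of triangles and we are done. Otherwise, by Theorem~\ref{thm:known}, we can name the vertices $1,\dots,n$ so that at most $6k$ arcs are backward. Let $H$ be the set of arcs that are backward or used by $\mathcal C$, and let $h=|H|$. Let $d(v)$ be the number of arcs of $H$ incident with $v$, so that $\sum_vd(v)=2h$. We put $d(v)=0$ for $v>n$. Two vertices of a cycle are \emph{far} if both paths of the cycle between them have at least three arcs.

\begin{claim}\label{cl:far}
Any two vertices $u,v$ of a cycle $C\in\mathcal C$ are joined by an arc of $H$. If they are far, then $|u-v|<2\max(d(u),d(v))$.
\end{claim}
\begin{proof}
An unused chord of $C$ would let us replace $C$ by a shorter cycle. This proves the first assertion. Now let $u<v$ be far. Suppose that some $z$ with $u<z<v$ is joined by $H$ to neither $u$ nor $v$. Then $z\notin C$, and $uz$ and $zv$ are unused forward arcs. Replacing the path of $C$ from $u$ to $v$ by $u,z,v$ shortens $C$, a contradiction. Counting also the arc between $u$ and $v$, we get $d(u)+d(v)>v-u$.
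\end{proof}

Fix $q\ge2$, and call a cycle of $\mathcal C$ \emph{long} if it has more than $q^4$ arcs. There are at most $h/q^4$ long cycles. We will show that their total length is at most $70h/q$.

Partition the positive integers into intervals, called \emph{blocks}, from left to right. The block that starts at $a$ is $[a,a+s)$, where $s\ge1$ is the least integer such that at most $s/q$ members $v$ of $[a,a+s)$ satisfy $d(v)>s$. A vertex $v$ is \emph{heavy} if $d(v)$ exceeds the size of its block, and \emph{light} otherwise. So a block $I$ has at most $|I|/q$ heavy vertices. If a block has size $s\ge2$, then by minimality more than $(s-1)/q$ of its members satisfy $d(v)\ge s$. The sum of $d$ over this block is then at least $s^2/(2q)$, and therefore
\begin{equation}\label{eq:blocks}
\sum_{I\,:\,|I|\ge2}|I|^2\le4qh .
\end{equation}

\begin{claim}\label{cl:heavy}
At most $20h/q+6h/q^4$ arcs of long cycles have two heavy ends.
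\end{claim}
\begin{proof}
In a long cycle, choose a vertex $z$ that minimizes $d$. All but six arcs of the cycle have both ends far from $z$. By Claim~\ref{cl:far}, the ends $u,v$ of such an arc satisfy $|u-v|<2d(u)+2d(v)$.

It remains to count the pairs of heavy vertices $u,v$ with $d(u)\le d(v)$ and $|u-v|<4d(v)$. The block of $u$ has size less than $d(v)$, so it is contained in the interval $(v-5d(v),v+5d(v))$. The blocks contained in this interval have at most $10d(v)/q$ heavy vertices in total. Summing over $v$ gives $20h/q$.
\end{proof}

\begin{claim}\label{cl:light}
At most $48h/q+6h/q^4$ arcs of long cycles have a light end.
\end{claim}
\begin{proof}
In each long cycle $C$ that has a light vertex, choose a light vertex $u$ whose block $I$ is as large as possible, and \emph{assign} $C$ to $I$. By Claim~\ref{cl:far} we have $|I|\ge d(u)\ge q^4$. Below, $I$ ranges over the blocks that receive a cycle. Let $Z_I$ be the set of vertices at distance less than $2|I|$ from $I$ in the ordering, so that $|Z_I|\le5|I|$. Let
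\[
W_I=Z_I\cup\{w : I\subseteq(w-3d(w),\,w+3d(w))\}.
\]
The blocks are disjoint, so \eqref{eq:blocks} gives
\[
S:=\sum_I|I|\,|W_I|\le5\sum_I|I|^2+\sum_w6d(w)\le20qh+12h\le26qh .
\]

Let $w$ be a vertex of $C$ that is far from $u$. If $d(w)\le|I|$, then $w\in Z_I$ by Claim~\ref{cl:far}. This is the case whenever $w$ is light, by the choice of $u$. If $d(w)>|I|$, then $|w-u|<2d(w)$, and so $w\in W_I$. Hence, apart from at most six arcs, every arc of $C$ with a light end joins $Z_I$ and $W_I$, in one direction or the other.

Let $D_I$ be the union of the cycles assigned to $I$. Let $k_I$ be their number and $\ell_I$ their total length, so that $k_I\le\ell_I/q^4$ and $\sum_I\ell_I\le h$. The digraph $D_I$ does not contain $k_I+1$ arc-disjoint cycles. Otherwise, any $k_I$ of them could replace the assigned cycles and shorten $\mathcal C$.

Put $g=q^3$, and delete from $D_I$ the arcs of a cycle of length at most $2g$ as long as there is one. This deletes at most $2gk_I\le2\ell_I/q$ arcs. Lemma~\ref{lem:balanced} applies to the remaining digraph and to its reverse. So the number of arcs of $D_I$ between $Z_I$ and $W_I$ is at most
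\[
\frac{2\ell_I}q+2|W_I|+2\sqrt{\frac{10\,|I|\,|W_I|\,\ell_I}{q^3}} .
\]
We sum over $I$, using $|I|\ge q^4$ and the Cauchy--Schwarz inequality. The total is at most
\[
\frac{2h}q+\frac{2S}{q^4}+2\sqrt{\frac{10Sh}{q^3}}\le\frac{2h}q+\frac{13h}q+\frac{33h}q=\frac{48h}q .\qedhere
\]
\end{proof}

By Claims~\ref{cl:heavy} and~\ref{cl:light}, the long cycles have total length at most $68h/q+12h/q^4\le70h/q$. Taking $q=140$ gives $h\le6k+140^4k+h/2$. So $h\le2(140^4+6)k$, and both assertions hold with $c=140(140^4+6)$.
\end{proof}

We made no attempt to optimize $c$. The next lemma is a standard use of colour coding.

\begin{lemma}\label{lem:colour}
There is an algorithm that takes a digraph $D$ and integers $j,t$, runs in time $O^*(2^{O(t)})$, accepts if $D$ has a packing of $j$ cycles of length at most $t$, and rejects if $D$ has no packing of $j$ cycles.
\end{lemma}
\begin{proof}
Compute in time $O^*(2^{O(t)})$ a family of colourings of the arcs with $t$ colours, such that every set of at most $t$ arcs gets distinct colours in one of them~\cite{AYZ}. For a given colouring, call a set of colours \emph{good} if the arcs with these colours contain a cycle. Dynamic programming over subsets finds the largest number of disjoint good sets in time $O^*(3^t)$. We accept if this number is at least $j$ for some colouring. Disjoint good sets give arc-disjoint cycles, and a packing whose arcs have distinct colours gives disjoint good sets.
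\end{proof}

Applying Lemma~\ref{lem:colour} with $j=k$ and $t=ck$, we obtain the following from Theorem~\ref{thm:short}.

\begin{theorem}\label{thm:single}
\kmaxct{} can be solved deterministically in time $O^*(2^{O(k)})$.
\end{theorem}

The bound on long cycles lets us go below single-exponential time, provided that 3-SAT does. The premise of the next theorem is the result reported in~\cite{OpenAI,Claude}. We use it nowhere else.

\begin{theorem}\label{thm:subexp}
Suppose that 3-SAT on $N$ variables can be solved deterministically in time $O^*(2^{o(N)})$. Then, for every $\eps>0$, \kmaxct{} can be solved deterministically in time $O^*(2^{\eps k})$.
\end{theorem}
\begin{proof}
We use two known results.
\begin{itemize}
\item Under the premise, for all fixed $d$ and $\delta>0$, one can decide in time $O^*(2^{\delta k})$ whether a family of sets of size at most $d$ has $k$ disjoint members~\cite[Section~1.3]{KPSZ}.
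\item Given a finite set and integers $a,b$, one can construct in time $O^*\bigl(\binom{a+b}a2^{o(a+b)}\bigr)$ a family $\mathcal R$ of subsets with the following property: for all disjoint subsets $A,A'$ with $|A|\le a$ and $|A'|\le b$, some $R\in\mathcal R$ contains $A$ and avoids $A'$~\cite{FLPS}.
\end{itemize}
By Theorem~\ref{thm:known} we may assume that $\T$ has $O(k)$ vertices. Fix a large $q$, and construct $\mathcal R$ on the arc set of $\T$ with $a=\lfloor ck/q\rfloor$ and $b=ck$. For each $R\in\mathcal R$ and each $j\in[0,k]$, we run two tests. The first is Lemma~\ref{lem:colour} on the arcs of $R$, with parameters $j$ and $a$. The second looks for $k-j$ disjoint members among the arc sets of the cycles that avoid $R$ and have at most $q^4$ arcs. There are polynomially many such cycles. We accept if both tests succeed for some $R$ and $j$.

If we accept, then $\T$ has $k$ arc-disjoint cycles. Conversely, take a shortest packing of $k$ cycles. By Theorem~\ref{thm:short}, some $R\in\mathcal R$ contains the arcs of its cycles longer than $q^4$ and avoids the arcs of the others, so we accept. The running time is $O^*(2^{O(k\log q/q)+\delta k+o(k)})$, which is $O^*(2^{\eps k})$ for large $q$ and small $\delta$.
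\end{proof}

\section{Equivalence with 3-SAT and (vertex-)sublinear kernel}\label{sec:equiv}

Theorem~\ref{thm:short} provides certificates with $O(k\log k)$ bits. We now check them with a small circuit.

\begin{lemma}\label{lem:back}
An instance $(\T,k)$ of \kmaxtt{} or \kmaxct{} can be transformed in polynomial time into an equivalent 3-SAT formula with $O(k\log^2k)$ clauses.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}, we may assume that the vertices are named $1,\dots,n$ with $n=O(k)$, and that at most $6k$ arcs are backward. A certificate is a list of $ck$ records of $O(\log k)$ bits. Each record is blank or holds an ordered pair of distinct vertices, and the non-blank records are cut by flags into $k$ consecutive non-empty segments. The certificate is \emph{valid} if
\begin{itemize}
\item[(i)] each segment is a closed walk, of length three in the case of \kmaxtt{};
\item[(ii)] the pairs are distinct arcs of $\T$.
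\end{itemize}
Every closed walk contains a cycle. So, by Theorem~\ref{thm:short}, a valid certificate exists exactly when the instance is positive.

The format and condition (i) are checked in one scan, which remembers the number of segments and the start, current vertex and length of the current segment. This takes $O(k\log k)$ gates.

For (ii), add one constant \emph{marked} record for each backward arc. Sort all records by their underlying unordered pair, with marked records first in case of a tie. A sorting network with $O(k\log k)$ comparators~\cite{AKS} does this with $O(k\log^2k)$ gates. It remains to compare consecutive non-blank records. No two unmarked records may have the same unordered pair. An unmarked record $(u,v)$ must satisfy $u>v$ exactly when it follows a marked record with the same unordered pair.

Introducing one variable per gate turns this circuit into the required formula.
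\end{proof}

Let $\alpha_{\mathrm{SAT}}$ be the infimum of the reals $\alpha>0$ such that 3-SAT with $m$ clauses can be solved in time $O^*(2^{m^\alpha})$. Then $\alpha_{\mathrm{SAT}}\le1$, and SH is the statement that $\alpha_{\mathrm{SAT}}=1$~\cite{MIT}.

\begin{theorem}\label{thm:equiv}
Let $\Pi$ be \kmaxtt{}, \kmaxct{}, or the tight version of one of them. Let $\alpha_k$ and $\alpha_n$ be the infima of the reals $\alpha>0$ such that $\Pi$ can be solved in time $O^*(2^{k^\alpha})$ and $O^*(2^{n^\alpha})$, respectively. Then
\[
\alpha_k=\alpha_{\mathrm{SAT}}\qquad\text{and}\qquad\alpha_n=2\alpha_{\mathrm{SAT}} .
\]
In particular, each of the following statements is equivalent to SH:
\begin{itemize}
\item[(i)] for no $\eps>0$ can $\Pi$ be solved in time $O^*(2^{k^{1-\eps}})$;
\item[(ii)] for no $\eps>0$ can $\Pi$ be solved in time $O^*(2^{n^{2-\eps}})$.
\end{itemize}
\end{theorem}
\begin{proof}
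Theorem~\ref{thm:hard} gives $2\alpha_{\mathrm{SAT}}\le\alpha_n$. Instances with $k>n^2$ are negative, so $\alpha_n\le2\alpha_k$. Lemma~\ref{lem:back} gives $\alpha_k\le\alpha_{\mathrm{SAT}}$.
\end{proof}

Composing the two reductions also shrinks the tournament. Unlike the kernels of Theorem~\ref{thm:known}, the following ones may increase the parameter, to $O(k\log^3k)$.

\begin{theorem}\label{thm:kernel}
\kmaxtt{} and \kmaxct{} admit kernels with $O(\sqrt k\log^{3/2}k)$ vertices. Unless $\mathsf P=\mathsf{NP}$, neither admits a kernel with $O(k^{1/2-\eps})$ vertices for any $\eps>0$.
\end{theorem}
\begin{proof}
For the kernels, apply Lemma~\ref{lem:back} and then Theorem~\ref{thm:hard} with $m=O(k\log^2k)$.

Suppose now that there is a kernel with $O(k^{1/2-\eps})$ vertices, where $0<\eps<1/2$. Given an instance with $n$ vertices, we reject it if $k>n^2$. Otherwise the kernel returns an equivalent instance with $O(n^{1-2\eps})$ vertices. Iterating reaches an instance of constant size in polynomial time. This solves an NP-hard problem in polynomial time.
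\end{proof}

\end{document}
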